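\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Sharper bounds for three problems of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a real sequence with $\sup_N|\sum_{n<N}e^{2\pi ikx_n}|\ll\sqrt k$ for all $k\ge1$. This removes the logarithm from a theorem of Alexeev, Putterman, Sawhney, Sellke and Valiant and matches Clunie's lower bound, settling the order of growth in a question of Erd\H{o}s. We obtain the optimal order in every dimension. We also strengthen two other constructions of the same authors, on ordinary lines in point sets with no ordinary clique and on chords of cycles in $4$-critical graphs.
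\end{abstract}

\maketitle

\section{Introduction}

Alexeev, Putterman, Sawhney, Sellke and Valiant \cite{APSSV} recently answered five questions of Erd\H{o}s. Three of their answers leave a quantitative gap. We close one of these gaps and narrow the other two. The sections can be read independently.

Section~\ref{sec:sums} contains the main result. Erd\H{o}s \cite{Er64,Er65} asked how slowly the partial sums of $e^{2\pi ikx_n}$ can grow with the frequency $k$. Clunie \cite{Cl67} showed that they must reach order $\sqrt k$, and \cite[Theorem~3.1]{APSSV} gives a sequence for which they are $O(\sqrt{k\log(2k)})$. We prove that the correct order is $\sqrt k$, and that on the $d$-dimensional torus it is $|k|^{d/2}$.

Section~\ref{sec:lines} is about $n$-point planar sets with no four points on a line and no $r$ points joined pairwise by ordinary lines. By \cite[Theorem~2.1]{APSSV} such a set can have $n^2/12-O(n)$ ordinary lines, while Tur\'an's theorem allows at most $(1-\frac1{r-1})\frac{n^2}{2}$. For $n$ in an arithmetic progression we obtain $n^2/9$ when $r=3$, and $(1-\frac1{r-2})\frac{n^2}{2}-O(n)$ when $r\ge4$. For $r\geq5$ a slightly weaker bound holds for all $n$. We do not determine the asymptotic constant for any fixed $r$.

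Section~\ref{sec:chords} returns to a question from \cite{Er76}. In \cite[Theorem~4.1]{APSSV} there are arbitrarily large $4$-critical graphs with at most ten chords in any cycle. We lower ten to five, and to four for odd cycles. By a result of Chen and Ning \cite{CN}, the first of these constants is within one of optimal.

\subsection*{Comment on the use of AI}
This manuscript was written by an AI model. It has not been refereed or formally verified.

\subsection*{Correspondence to the Erd\H{o}s problems website}
Sections~\ref{sec:sums}, \ref{sec:lines} and~\ref{sec:chords} treat Problems 987, 960 and 1091 in Bloom's database \cite{Bloom}.

\section{A sequence with exponential sums of optimal size}\label{sec:sums}

\subsection{Introduction}

Write $e(x)=e^{2\pi ix}$ and $\TT^d=\RR^d/\ZZ^d$. For $k\in\ZZ^d$ let $|k|=\max_i|k_i|$. Given a sequence $(x_n)_{n\ge0}$ in $\TT^d$, put
\[
S_N(k)=\sum_{0\le n<N}e(k\cdot x_n),\qquad
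A_k=\sup_{N}|S_N(k)|,\qquad
\widetilde A_k=\limsup_{N\to\infty}|S_N(k)|.
\]
Erd\H{o}s \cite{Er64,Er65} asked whether $\widetilde A_k=o(k)$ is possible when $d=1$. Clunie \cite{Cl67} found a sequence with $A_k\le k$, and proved that every sequence has $\widetilde A_k\gg\sqrt k$ infinitely often. The question was answered in \cite{APSSV}, where a randomly scrambled van der Corput sequence is shown to satisfy $A_k\ll\sqrt{k\log(2k)}$.

Our bound holds on every interval of indices, and it improves on short intervals. For real $n,J>0$ define
\[
\Phi(n,J)=\sqrt{L\log(eJ/L)},\qquad L=\min\{n,J\}.
\]
Thus $\Phi(n,J)\le\sqrt J$, with equality when $n\ge J$.

\begin{theorem}\label{thm:sums}
For every $d\ge1$ there is a sequence $(x_n)_{n\ge0}$ in $\TT^d$ such that
\[
\Bigl|\sum_{M\le n<M+N}e(k\cdot x_n)\Bigr|\ll_d\Phi(N,|k|^d)\le|k|^{d/2}
\]
for all nonzero $k\in\ZZ^d$ and all $M\ge0$, $N\ge1$. In particular, some sequence in $\RR/\ZZ$ has $A_k\ll\sqrt k$ for all $k\ge1$.
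\end{theorem}

The order $|k|^{d/2}$ is best possible at every scale. For $d=1$ this is essentially Clunie's bound.

\begin{proposition}\label{prop:lower}
Every sequence in $\TT^d$ satisfies $\max_{0<|k|\le K}\widetilde A_k\ge\frac14K^{d/2}$ for every integer $K\ge1$.
\end{proposition}

Hence, for a positive nondecreasing function $f$, a sequence with $\widetilde A_k\ll f(|k|)$ exists if and only if $f(K)\gg K^{d/2}$. The same is true with $A_k$ in place of $\widetilde A_k$.

As in \cite{APSSV}, we first bound the sums over dyadic blocks of indices, each of which places one point in every dyadic cell of the matching size. The logarithm in \cite{APSSV} comes from a union bound over frequencies. We avoid it by building the blocks from the top down. Starting from a fine grid, we repeatedly split each block in two, choosing the split by Spencer's method \cite{Sp85}. Repeated halving along pairs of nearby points is a standard device in discrepancy theory (see \cite{Ma99}). The errors it produces here decay geometrically on both sides of the scale $|k|^d$. The resulting sequence is not explicit.

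\subsection{A graded form of Spencer's theorem}

The function $\Phi$ is nondecreasing in each variable, and $\Phi(\lambda n,\lambda J)=\sqrt\lambda\,\Phi(n,J)$. Therefore
\begin{equation}\label{eq:double}
\Phi(\lambda n,J)\le\sqrt\lambda\,\Phi(n,J),\qquad
\Phi(n,\lambda J)\le\sqrt\lambda\,\Phi(n,J)\qquad(\lambda\ge1).
\end{equation}
With $L=\min\{n,J\}$ we also have $\Phi(2^{-s}L,J)\le2^{-s/2}\sqrt{1+s}\,\Phi(n,J)$ for $s\ge0$. It follows that
\begin{equation}\label{eq:geom}
\sum_s\Phi(n_s,J)\ll\Phi(n,J)
\qquad\text{whenever $n_0\le\min\{n,J\}$ and $0<n_{s+1}\le n_s/2$.}
\end{equation}

The only external input is the partial coloring lemma of Lovett and Meka \cite[Theorem~4]{LM15}. We state it with their approximation parameter sent to zero, which is permitted by compactness.

\begin{theorem}\label{thm:LM}
Let $v_1,\dots,v_m\in\RR^\nu$ and $y\in[-1,1]^\nu$. Suppose that $c_1,\dots,c_m\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le\nu/16$. Then there is $y'\in[-1,1]^\nu$, with at least $\nu/2$ coordinates equal to $\pm1$, such that $|\langle y'-y,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$.
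\end{theorem}

The usual iteration gives the following form of Spencer's theorem, in which each constraint is charged according to its position in a list.

\begin{lemma}\label{lem:graded}
For any infinite list $a_1,a_2,\ldots\in[-1,1]^n$ there is $\eps\in\{\pm1\}^n$ with $|\langle\eps,a_j\rangle|\ll\Phi(n,j)$ for all $j\ge1$. The implied constant is absolute.
\end{lemma}

\begin{proof}
There are only finitely many sign vectors, so it suffices to treat finite lists with a uniform constant. Start from $y=0$. Suppose that exactly $\nu\ge1$ coordinates of $y$ lie in $(-1,1)$, and set
\[
c_j=0\quad\text{if }32j\le\nu,\qquad
c_j=\sqrt{32\log(64j/\nu)}\quad\text{if }32j>\nu.
\]
Since $\sum_{j>t}j^{-2}\le2/t$ for every $t>0$,
\[
\sum_j\exp(-c_j^2/16)\le\frac\nu{32}+\Bigl(\frac\nu{64}\Bigr)^2\frac{64}\nu<\frac\nu{16}.
\]
Apply Theorem~\ref{thm:LM} in these $\nu$ coordinates, leaving the others fixed. The quantity $\langle y,a_j\rangle$ does not change if $\nu\ge32j$. Otherwise it changes by at most $c_j\sqrt\nu\le\sqrt{32}\,\Phi(\nu,32j)$.

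Repeat until $y\in\{\pm1\}^n$. The value of $\nu$ at least halves at each step, and only steps with $\nu\le\min\{n,32j\}$ affect $a_j$. By \eqref{eq:geom} and \eqref{eq:double}, the total change is $\ll\Phi(n,32j)\ll\Phi(n,j)$.
\end{proof}

\subsection{Halving a stratified set}

Let $\mathcal D_0=\{[0,1)^d\}$. Obtain $\mathcal D_{r+1}$ by bisecting every box of $\mathcal D_r$ in one coordinate, taking the $d$ coordinates in cyclic order as $r$ increases. Then $\mathcal D_r$ consists of $2^r$ half-open boxes whose sides are at most $2^{1-r/d}$. Call a set \emph{$r$-stratified} if it consists of exactly one point from each box of $\mathcal D_r$.

For a finite set $X$ write $\widehat X(k)=\sum_{x\in X}e(k\cdot x)$. For $k\ne0$ put
\[
\Delta_r(k)=\min\{1,|k|2^{-r/d}\}\,\Phi(2^r,|k|^d).
\]
By \eqref{eq:double}, $\Delta_{r+1}(k)\le\sqrt2\,\Delta_r(k)$.

\begin{lemma}\label{lem:halve}
There is a constant $C=C(d)$ such that every $(r+1)$-stratified set is the disjoint union of two $r$-stratified sets $X^+$ and $X^-$ satisfying
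\[
|\widehat{X^+}(k)-\widehat{X^-}(k)|\le C\Delta_r(k)\qquad\text{for all }k\ne0.
\]
\end{lemma}

\begin{proof}
The $i$-th box of $\mathcal D_r$ contains exactly two points $p_i,q_i$ of the set, and
\[
|e(k\cdot p_i)-e(k\cdot q_i)|\le\delta_k:=4\pi d\min\{1,|k|2^{-r/d}\}.
\]
For each $k\ne0$, take the real and imaginary parts of the vector
\[
\delta_k^{-1}\bigl(e(k\cdot p_i)-e(k\cdot q_i)\bigr)_{1\le i\le2^r}.
\]
List all these vectors in nondecreasing order of $|k|$. The two that belong to $k$ occupy positions at most $2(2|k|+1)^d\le2\cdot3^d|k|^d$. Lemma~\ref{lem:graded} and \eqref{eq:double} give signs $\eps_i$ with
\[
\Bigl|\sum_i\eps_i\bigl(e(k\cdot p_i)-e(k\cdot q_i)\bigr)\Bigr|\ll_d\delta_k\Phi(2^r,|k|^d)\ll_d\Delta_r(k)
\]
for every $k\ne0$. Put $p_i$ in $X^+$ and $q_i$ in $X^-$ when $\eps_i=1$, and do the opposite when $\eps_i=-1$.
\end{proof}

\begin{proposition}[Dyadic blocks]\label{prop:block}
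There is a sequence $(x_n)_{n\ge0}$ in $\TT^d$ such that, for all integers $P,r\ge0$ and all $k\ne0$,
\begin{equation}\label{eq:block}
\Bigl|\sum_{P2^r\le n<(P+1)2^r}e(k\cdot x_n)\Bigr|\le2C\Delta_r(k).
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $\rho\ge1$ and let $R=d\rho$. The grid $X=2^{-\rho}\ZZ^d\cap[0,1)^d$ is $R$-stratified, and $\widehat X(k)=0$ for $0<|k|<2^\rho$. Split $X$ by Lemma~\ref{lem:halve}, split each half again, and continue down to single points. Always listing the first half before the second gives an ordering $x^{(\rho)}_0,\dots,x^{(\rho)}_{2^R-1}$ of $X$.

The points whose indices lie in a dyadic block of length $2^r$ form one of the sets $B_r$ created in this process. Let $B_r\subset B_{r+1}\subset\dots\subset B_R=X$ be its chain of ancestors. For $r\le s<R$, Lemma~\ref{lem:halve} gives
\[
|\widehat{B_s}(k)|\le\tfrac12|\widehat{B_{s+1}}(k)|+\tfrac12C\Delta_s(k).
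\]
Hence, when $0<|k|<2^\rho$,
\[
|\widehat{B_r}(k)|\le\frac C2\sum_{s\ge r}2^{r-s}\Delta_s(k)
\le\frac C2\,\Delta_r(k)\sum_{j\ge0}2^{-j/2}\le2C\Delta_r(k).
\]

Now choose a subsequence of $\rho\to\infty$ along which $x_n^{(\rho)}$ converges in $\TT^d$ for every $n$, and call the limit $x_n$. For fixed $P,r,k$, the inequality \eqref{eq:block} is a closed condition on finitely many terms, and it holds for all large $\rho$. So it holds in the limit.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Take the sequence from Proposition~\ref{prop:block}, and put $J=|k|^d$. The maximal dyadic blocks inside $[M,M+N)$ partition that interval. They have length at most $N$, and at most two of them have any given length. It therefore suffices to bound $\sum_{2^r\le N}\Delta_r(k)$.

The terms with $2^r\le\min\{N,J\}$ equal $\Phi(2^r,J)$, so by \eqref{eq:geom} they sum to $O(\Phi(N,J))$. Further terms occur only if $N>J$, and they contribute at most
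\[
\sum_{2^r>J}(J/2^r)^{1/d}\sqrt J\ll_d\sqrt J=\Phi(N,J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
This is the classical Fej\'er kernel argument (see \cite[Chapter~5]{Mo94}). For $|k|\le K$ let $w_k=\prod_i\bigl(1-\frac{|k_i|}{K+1}\bigr)$. The function $F(x)=\sum_kw_ke(k\cdot x)$ is nonnegative, and $F(0)=\sum_kw_k=Q:=(K+1)^d$. Put $N=\lfloor Q/2\rfloor$. For every $M$,
\[
\sum_{|k|\le K}w_k|S_{M+N}(k)-S_M(k)|^2=\sum_{M\le n,n'<M+N}F(x_n-x_{n'})\ge NQ.
\]
The term $k=0$ equals $N^2$, and the other weights sum to $Q-1$. So some $k$ with $0<|k|\le K$ has
\[
|S_{M+N}(k)-S_M(k)|^2\ge\frac{N(Q-N)}{Q-1}\ge\frac{Q+1}4\ge\frac{K^d}4.
\]
Letting $M\to\infty$ gives $2\max_{0<|k|\le K}\widetilde A_k\ge\frac12K^{d/2}$.
\end{proof}

\section{Ordinary lines near the Tur\'an bound}\label{sec:lines}

\subsection{Statement and earlier work}

A line is \emph{ordinary} for a finite planar set $A$ if it contains exactly two points of $A$. Let $G_A$ be the graph on $A$ whose edges are the pairs spanning ordinary lines. Let $F_{r,k}(n)$ be the largest number of edges of $G_A$ over $n$-point sets $A$ that have no $k$ collinear points and for which $G_A$ is $K_r$-free. We may work in the real projective plane, since a projective transformation moves any finite set into $\RR^2$.

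Erd\H{o}s \cite{Er84} hoped that $F_{r,k}(n)=o(n^2)$. Sets with no four collinear points and triangle-free $G_A$ were found by F\"uredi and Pal\'asti \cite{FP84} and by Escudero \cite{Es16}. For $r\ge3$, $k\ge4$ and $n\ge72$, the construction of \cite[Theorem~2.1]{APSSV} and Tur\'an's theorem give
\begin{equation}\label{eq:old}
\frac{n^2}{12}-\frac{10}3n\le F_{r,k}(n)\le\Bigl(1-\frac1{r-1}\Bigr)\frac{n^2}2.
\end{equation}

\begin{theorem}\label{thm:lines}
Let $k\ge4$.
\begin{enumerate}
\item If $6\mid n$, then $F_{3,k}(n)\ge n^2/9$.
\item If $r\ge4$ and $n=(r-2)m$ with $m\equiv3\pmod{18}$, then
\[
F_{r,k}(n)\ge\Bigl(1-\frac1{r-2}\Bigr)\frac{n^2}2-O_r(n).
\]
\item If $r\ge5$, then for all $n\ge r$,
\[
F_{r,k}(n)\ge\Bigl(1-\frac1{r-14/5}\Bigr)\frac{n^2}2-O_r(n).
\]
\end{enumerate}
\end{theorem}

In particular, all limit points of $F_{r,k}(n)/\binom n2$ as $n\to\infty$ are $1-1/r+O(1/r^2)$.

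Like \cite{APSSV}, we use finite cosets on cubic curves, which are familiar from the orchard problem \cite{GT13}. The obstacle is the tangent lines, which join $x$ to $-2x$ and create ordinary lines inside a coset. For (1) we make them harmless by using both components of an elliptic curve. For (2) we use several singular cubics, arranged so that one coset supplies a third point on the tangent lines of all the others.

\begin{lemma}\label{lem:nine}
In an abelian group, if each of the three pairs among three distinct elements has the form $\{x,-2x\}$, then these elements have order $9$.
\end{lemma}

\begin{proof}
Orient each pair from $x$ to $-2x$. Every element has out-degree at most one, so the triangle is a directed cycle. Thus each vertex satisfies $-8x=x$ and $-2x\ne x$.
\end{proof}

\subsection{An elliptic curve with two components}

\begin{proof}[Proof of Theorem~\ref{thm:lines}(1)]
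The real points of $y^2=x^3-x$ form a group isomorphic to $\ZZ/2\ZZ\times\RR/\ZZ$. The line through distinct points $x,y$ of the curve meets it exactly in $x$, $y$ and $-x-y$, so no four of its points are collinear.

Write $n=3m$ with $m$ even, and let $H=\frac1m\ZZ/\ZZ$. Put $g=0$ if $9\nmid m$, and $g=\frac1{3m}$ if $9\mid m$. In both cases $3g\in H$, and $g+H$ has no element of order $9$; in the second case all orders are divisible by $27$. Let $A=U\cup V\cup W$, where
\[
U=\{1\}\times(g+H),\qquad V=\{1\}\times\bigl(g+\tfrac1{2m}+H\bigr),\qquad W=\{0\}\times(g+H).
\]
If $x\in U$ and $y\in V$, then $-x-y\notin A$. This gives $m^2=n^2/9$ ordinary lines. For every other pair we have $-x-y\in A$, so every other edge of $G_A$ has the form $\{x,-2x\}$. Note that $-2x\in W$ for all $x\in A$.

Thus $U$ and $V$ are independent sets, and each $x\in U\cup V$ has only the neighbor $-2x$ in $W$. By Lemma~\ref{lem:nine}, no triangle lies inside $W$. Any triangle must therefore contain $x\in U$ and $y\in V$ with $2x=2y$. But then $x-y\in\{0\}\times\{0,\frac12\}$, which lies in $\{0\}\times H$ because $m$ is even. This contradicts the definitions of $U$ and $V$.
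\end{proof}

\subsection{A family of singular cubics}

For $u,t\in\C^*$ define a point of the complex projective plane by
\[
P(u,t)=\bigl(3ut^2(u+2):3ut(2u+1):(t^3-u)(2u+1)(u+2)\bigr).
\]
Then $P(-\frac12,t)=(1:0:0)$ and $P(-2,t)=(0:1:0)$. For all other $u$,
\begin{equation}\label{eq:P}
P(u,t)=\Bigl(\frac{3t^2}{2u+1}:\frac{3t}{u+2}:\frac{t^3}u-1\Bigr),
\end{equation}
and the ratio of the first two coordinates shows that $t\mapsto P(u,t)$ is injective.

If $|u|=|t|=1$, multiplying the coordinates in \eqref{eq:P} by a square root of $u/t^3$ gives a vector $(\xi,\bar\xi,i\eta)$ with $\eta$ real. So the map $(x:y:z)\mapsto(x+y:i(x-y):iz)$ carries all such points into the real projective plane, and we regard them as real points.

Let $u\ne-\frac12,-2$ and $t_1\ne t_2$. Put
\[
t_3=\frac u{t_1t_2},\qquad Q(s)=(s-t_1)(s-t_2)(s-t_3)=s^3-e_1s^2+e_2s-u.
\]
The linear form $-\frac13e_1(2u+1)x+\frac13e_2(u+2)y+uz$ takes the value $Q(t)$ on the vector in \eqref{eq:P}. It therefore defines the line $\ell$ through $P(u,t_1)$ and $P(u,t_2)$. Substituting, $P(v,s)$ lies on $\ell$ if and only if
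\begin{equation}\label{eq:line}
u(2v+1)(v+2)(s^3-v)-e_1v(2u+1)(v+2)s^2+e_2v(u+2)(2v+1)s=0.
\end{equation}
The cases $v=u$ and $v=1$ read
\begin{align}
P(u,s)\in\ell&\iff Q(s)=0,\label{eq:same}\\
P(1,s)\in\ell&\iff3Q(s)+(u-1)sQ'(s)=0.\label{eq:tangent}
\end{align}
In particular, if $s$ is a double root of $Q$, then $\ell$ passes through $P(1,s)$. This is the property for which the family was chosen.

\subsection{The construction}

We shall take $u$ and $t$ to be roots of unity. To rule out accidental collinearities we use the following case of Laurent's theorem \cite{La84}.

\begin{theorem}\label{thm:laurent}
Let $Z\subset(\C^*)^D$ be an algebraic set. The points of $Z$ whose coordinates are roots of unity lie in finitely many sets $\xi T\subset Z$, where $T$ is a subtorus and the coordinates of $\xi$ are roots of unity.
\end{theorem}

Below, ``collinear'' means that the determinant of the three coordinate vectors vanishes. We always set $u_0=1$, and write $\mathbf u^{\mathbf b}=u_1^{b_1}\cdots u_q^{b_q}$.

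\begin{lemma}[Deformation]\label{lem:deform}
For each $q\ge1$ there is an integer $B\ge1$ with the following property. Let $u_1,\dots,u_q,t_1,t_2,t_3$ be roots of unity with $\mathbf u^{\mathbf b}\ne1$ for all $\mathbf b\in\ZZ^q$ such that $0<\|\mathbf b\|_\infty\le B$. Suppose that the points $P(u_{i_h},t_h)$, $h=1,2,3$, are collinear, where $0\le i_h\le q$. Then there are an integer $N\ge1$ and vectors $\mathbf a_h\in\ZZ^q$ with $\|\mathbf a_h\|_\infty\le B$ such that the points remain collinear under the substitution
\[
u_i\mapsto u_iz_i^N\quad(1\le i\le q),\qquad t_h\mapsto t_h\mathbf z^{\mathbf a_h}\quad(h=1,2,3),
\]
for every $\mathbf z\in(\C^*)^q$.
\end{lemma}

\begin{proof}
For each choice of $i_1,i_2,i_3$, apply Theorem~\ref{thm:laurent} to the zero set of the determinant in $(\C^*)^{q+3}$. This gives finitely many cosets $\xi T$ in all. Consider the projection of each $T$ to the first $q$ coordinates.

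If the projection is not onto, some nontrivial monomial in $\mathbf u$ is constant on $\xi T$. The constant is a root of unity, so $\mathbf u^{\mathbf b}=1$ on $\xi T$ for some $\mathbf b\ne0$. If the projection is onto, the induced map on lattices of one-parameter subgroups has image of finite index. Hence there is a homomorphism $(\C^*)^q\to T$ of the form
\[
\mathbf z\mapsto(z_1^N,\dots,z_q^N,\mathbf z^{\mathbf a_1},\mathbf z^{\mathbf a_2},\mathbf z^{\mathbf a_3}).
\]
Fix such data for each coset, and let $B$ bound all the vectors $\mathbf b$ and $\mathbf a_h$. The given point lies in one of the cosets, and the hypothesis excludes those of the first kind.
\end{proof}

Fix $q\ge1$ and an integer $L>6B+1$ with $L\equiv1\pmod3$. Let $m>L^{q+1}$ satisfy $m\equiv3\pmod{18}$. Let $\zeta=e^{2\pi i/m}$, and let $\mu_m$ be the group generated by $\zeta$. Define
\[
u_i=\zeta^{L^i}\quad(1\le i\le q),\qquad X_i=\{P(u_i,t):t\in\mu_m\}\quad(0\le i\le q).
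\]
These parameters have two properties.
\begin{enumerate}
\item[(a)] If $0<\|\mathbf b\|_\infty\le6B$, then $\mathbf u^{\mathbf b}\ne1$. Indeed, $0<|\sum_ib_iL^i|<m$.
\item[(b)] For $i,j\ge1$, neither $u_i$ nor $u_iu_j$ is a cube in $\mu_m$. Indeed, $3\mid m$ and $L\equiv1\pmod3$.
\end{enumerate}
By (a), Lemma~\ref{lem:deform} applies to every collinear triple of these points.

\subsection{Collinear triples}

\begin{lemma}\label{lem:two}
Let $i\ne j$, and let $t_1,t_2,s\in\mu_m$ with $t_1\ne t_2$. Suppose that $P(u_j,s)$ lies on the line through $P(u_i,t_1)$ and $P(u_i,t_2)$. Then $j=0$, and $s$ is a double root of the corresponding polynomial $Q$.
\end{lemma}

\begin{proof}
Write $u=u_i$ and $v=u_j$, so that $t_3=u/(t_1t_2)\in\mu_m$. Since the $t_h$ have modulus one, $e_2=u\overline{e_1}$. We apply Lemma~\ref{lem:deform}, varying one coordinate $z$ of $\mathbf z$ and setting the others to $1$. Each of $t_1,t_2,t_3,s$ is then multiplied by a power of $z$. Equation \eqref{eq:line} continues to hold for all but finitely many $z$, and hence identically.

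\smallskip
\noindent\textit{Case 1: $j\ge1$.} Vary $z=z_j$. Then $u$ is fixed, $v$ becomes $vz^N$, and $e_1$ becomes $E(z)=\sum_ht_hz^{a_h}$. By \eqref{eq:line}, $E$ vanishes at every zero of $1+2vz^N$. If $E$ is identically zero, then $e_1=e_2=0$, and \eqref{eq:line} gives $s^3=v$, contrary to (b).

Otherwise $E=(1+2vz^N)R$ for a nonzero Laurent polynomial $R$. Expanding $(1+2vz^N)^{-1}$ as a power series shows that $R$ has coefficients in $\ZZ[\zeta]$. So $E$ has at least two terms, and its top coefficient is divisible by $2$. That coefficient is one of the $t_h$ or a sum of two of them. Because $m$ is odd, a sum of two distinct elements of $\mu_m$ is a unit. Hence
\[
E(z)=2tz^a+t'z^{a'},\qquad a>a',
\]
where $t,t,t'$ are $t_1,t_2,t_3$ in some order. Evaluate at a point with $z^N=-1/(2v)$. Comparing absolute values gives $a-a'=N$, and then $t=vt'$. Thus $t^3=vt^2t'=uv$, again contrary to (b). So this case does not occur.

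\smallskip
\noindent\textit{Case 2: $j=0$.} Here $u\ne1$. If $Q(s)=0$, then $Q'(s)=0$ by \eqref{eq:tangent}, as required. Suppose instead that $Q(s)\ne0$, and put $y_h=t_h/s\in\mu_m\setminus\{1\}$. Varying $z=z_i$ in \eqref{eq:tangent} gives an identity of rational functions
\[
\sum_{h=1}^3\frac1{1-y_hz^{a_h}}=\frac3{1-uz^N}
\]
for some integers $a_h$. As $z\to0$, the real part of the $h$-th term tends to $1$, $\frac12$ or $0$ according as $a_h$ is positive, zero or negative. So every $a_h$ is positive.

Let $a=\min_ha_h$, and compare power series. We get $a\le N$, and the sum of those $y_h$ with $a_h=a$ equals $3u$ if $a=N$ and $0$ if $a<N$. The first alternative forces $y_1=y_2=y_3$, contradicting $t_1\ne t_2$. In the second, the vanishing sum must involve all three terms, since $-1\notin\mu_m$. Then $e_1=e_2=0$ and $t_1^3=u$, contrary to (b).
\end{proof}

\begin{lemma}\label{lem:three}
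Let $i,j\ge1$ and $l\ge0$ be distinct, and let $t_1,t_2,t_3\in\mu_m$. If $P(u_i,t_1)$, $P(u_j,t_2)$ and $P(u_l,t_3)$ are collinear, then $t_3^3=u_l(u_iu_j)^c$ for some integer $c$ with $0<|c|\le3B$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:deform}, vary only $z=z_i$ and $w=z_j$, so that $t_3$ becomes $t_3z^aw^b$. Choose $z,w$ with $u_iz^N=-\frac12$ and $u_jw^N=-2$. The first two points become $(1:0:0)$ and $(0:1:0)$. The last coordinate of the third must then vanish:
\[
t_3^3z^{3a}w^{3b}=u_l.
\]
Absolute values give $a=b$. Since $z$ may be multiplied by any $N$-th root of unity, $N$ divides $3a$. With $c=3a/N$, the relation $(zw)^N=(u_iu_j)^{-1}$ yields $t_3^3=u_l(u_iu_j)^c$, and $|c|\le3B$.

Suppose that $c=0$. Then the third point does not move. Its last coordinate is zero and its second coordinate is not. Keep $z$ as above and set $w=1$. The first point is still $(1:0:0)$, so the last coordinate of the second point vanishes. This says that $t_2^3z^{3a'}=u_j$ for some integer $a'$. As $|z|\ne1$, we get $a'=0$ and $t_2^3=u_j$, contrary to (b).
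\end{proof}

\begin{proposition}\label{prop:union}
Fix $q\ge0$, and let $m\equiv3\pmod{18}$ be sufficiently large. Then $A=X_0\cup\dots\cup X_q$ has $(q+1)m$ points, no four of them collinear. The graph $G_A$ is $K_{q+3}$-free and has at least $\binom{q+1}2m^2-O_q(m)$ edges.
\end{proposition}

\begin{proof}
For $q=0$ the set is just $X_0$, and the two preceding lemmas are not needed. The sets $X_i$ are disjoint: by Lemma~\ref{lem:two}, a point of $X_j$ with $j\ge1$ lies on no line through two points of another $X_i$.

\smallskip
\noindent\textit{No four points are collinear.} Consider a line with two points in some $X_i$. By \eqref{eq:same} and Lemma~\ref{lem:two}, either it meets $A$ in at most three points, all in $X_i$, or it meets $A$ in exactly two points of $X_i$ and one point of $X_0$. There are at most $qm$ lines of the latter kind, since $i$ and the double root determine $Q$.

Four collinear points would therefore lie in four different sets $X_l,X_i,X_j,X_h$. Take $l$ to be the smallest index. Lemma~\ref{lem:three} gives $(u_iu_j)^c=(u_iu_h)^{c'}$ with $0<|c|,|c'|\le3B$, which contradicts (a).

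\smallskip
\noindent\textit{Counting edges.} By Lemma~\ref{lem:three}, a line meeting three given sets meets one of them in one of at most $18B$ fixed points. Hence $O_q(m)$ lines meet three of the sets. Together with the count above, this shows that all but $O_q(m)$ of the $\binom{q+1}2m^2$ pairs from different sets are edges.

\smallskip
\noindent\textit{Cliques.} Take distinct points $P(u_i,t_1),P(u_i,t_2)\in X_i$, and let $t_3=u_i/(t_1t_2)$. If $t_3\notin\{t_1,t_2\}$, their line contains a third point of $X_i$. Otherwise $t_3$ is a double root of $Q$, and the line contains $P(1,t_3)$ by \eqref{eq:tangent}. When $i\ge1$ this is again a third point. So $X_1,\dots,X_q$ are independent sets.

Edges inside $X_0$ have parameters $\{t,t^{-2}\}$. Since $9\nmid m$, Lemma~\ref{lem:nine} shows that they form no triangle. A clique therefore has at most $q+2$ vertices.
\end{proof}

\subsection{Proof of the main theorem}

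\begin{proof}[Proof of Theorem~\ref{thm:lines}(2) and (3)]
We may assume that $n$ is large in terms of $r$. Part (2) is Proposition~\ref{prop:union} with $q=r-3$.

For (3), apply the proposition with $q=r-5$ and $m=n/(r-\frac{14}5)+O(1)$, obtaining a set $A$. Let $b=n-(r-4)m=\frac65m+O_r(1)$. By \eqref{eq:old}, there is a $b$-point set $A'$ with no four points collinear such that $G_{A'}$ is triangle-free and has at least $b^2/12-O(b)$ edges. Move $A'$ by a generic projective transformation, so that no line through two points of either set meets the other.

The union has no four collinear points, and its cliques have at most $(r-3)+2=r-1$ vertices. Its number of ordinary lines is at least
\[
\frac{n^2}2-(r-4)\frac{m^2}2-\frac5{12}b^2-O_r(n)
=\frac{n^2}2-\Bigl(r-\frac{14}5\Bigr)\frac{m^2}2-O_r(n),
\]
which is the stated bound.
\end{proof}

\section{Critical graphs with at most five chords in any cycle}\label{sec:chords}

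\subsection{Introduction}

A \emph{chord} of a cycle is an edge joining two of its nonconsecutive vertices. Erd\H{o}s \cite{Er76} asked whether a $4$-chromatic graph whose small subgraphs are $3$-colorable must have an odd cycle with many chords. The counterexamples in \cite{APSSV} have at most ten chords in any cycle, and Chen and Ning \cite{CN} extended them to all higher chromatic numbers.

\begin{theorem}\label{thm:chords}
For every odd $m\ge3$ there is a $K_4$-free $4$-chromatic graph on $4m+1$ vertices in which every proper subgraph is $2$-degenerate, hence $3$-colorable. Every cycle has at most five chords, and every odd cycle has at most four.
\end{theorem}

Every $K_4$-free $4$-chromatic graph has a cycle with at least four chords \cite{CN} and an odd cycle with at least two \cite{Vo82}. So for arbitrarily large $4$-critical graphs the optimal constant is four or five, and for odd cycles it is between two and four. We do not decide these values.

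\subsection{The construction}

Take a cycle $x_1\cdots x_m$, called the \emph{rim}, and disjoint triangles $D_i=\{y_i,a_i,b_i\}$ for $1\le i\le m$. Join $x_i$ to $y_i$, and join one further vertex $v$ to every $a_i$ and $b_i$. The resulting graph $G$ is an odd wheel with a Haj\'os join to $K_4$ performed on each spoke. The color-forcing leaves and the degeneracy argument are adapted from \cite{APSSV}.

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
In a $3$-coloring, each $y_i$ would receive the color of $v$, leaving two colors for the odd rim. So $G$ is not $3$-colorable.

All vertices other than $v$ have degree three, and $G-v$ is connected. Hence a nonempty subgraph of minimum degree at least three contains every edge of $G$. So all proper subgraphs are $2$-degenerate. It follows that $\chi(G)=4$ and that $G$ contains no $K_4$.

The edges $x_iy_i$ are bridges of $G-v$. A cycle avoiding $v$ is thus the rim or a triangle, and has no chords. A cycle inside some $D_i\cup\{v\}$ has at most one chord. Every other cycle consists of a path from $v$ to $x_i$ through $D_i$, a rim arc from $x_i$ to some $x_j$ with $j\ne i$, and a path back to $v$ through $D_j$.

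Up to exchanging $a_i$ and $b_i$, the first path is $va_iy_ix_i$, which contributes no chord, or $va_ib_iy_ix_i$, which contributes the two chords $vb_i$ and $a_iy_i$. The same holds at $j$. The only other possible chord is the rim edge $x_ix_j$, which is a chord exactly when the arc has length $m-1$. So there are at most five chords. If there are five, the cycle has length $4+(m-1)+4$, which is even.
\end{proof}

\end{document}
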